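\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\Pr}{\mathbf{Pr}}
\title{Short Proofs for Quicksort and Largest Bucket with Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Knudsen and St\"ockel, ESA'15, studied how some basic randomized algorithms
behave when their random choices are only $k$-independent. We give short,
self-contained proofs of the two theorems that they single out as main results.
\begin{itemize}
\item \emph{Randomized quicksort.} With $4$-independent pivots, each element is
compared with $\Oh(\log n)$ pivots in expectation, and the expected running time
is $\Oh(n\log n)$. We replace the multi-scale calculation at the heart of the
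original proof by a union bound over two events. This one bound also pays for
the cleanup phase and covers both ways of generating pivots, each of which
previously had its own proof.
\item \emph{Largest bucket.} For $n^{1/k}\le m\le n$, some $k$-independent way
of throwing $n$ balls into $n$ buckets gives a bucket of size $\Omega(m)$ with
probability $\Omega(n/m^k)$. We reveal the randomness of the original
construction in the opposite order, after which only one group of buckets has
to be examined.
\end{itemize}
\end{abstract}

\section{Introduction}
Random variables are $k$-independent if each is uniform and any $k$ of them are
independent. A smaller $k$ means a shorter seed and usually a faster generator,
so it is natural to ask for the smallest $k$ that an algorithm needs. Knudsen
and St\"ockel~\cite{KS} considered this question for several classic problems.
This paper simplifies their proofs for two of them.

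{\bf Randomized quicksort.}
Our main subject is their theorem that $4$-independent pivots give expected
running time $\Oh(n\log n)$. The textbook analysis bounds, for each pair of
elements, the probability that the two are compared. Under $4$-independence the
min-wise estimate behind this analysis loses a logarithmic factor~\cite{KS}, so
pivots must be counted in groups. The question becomes: given sets $A$ and $B$
of equal size, how many elements of $A$ are drawn before the first element
of~$B$?

The answer is $\Oh(1)$ in expectation, for the following reason. Stop at the
fixed time when each set expects about $r$ draws. If well over $2r$ elements of
$A$ precede all of $B$, then at that time either $B$ has received no draws or
$A$ has received twice its share. Both events have probability $\Oh(1/r^2)$, and
$\sum_r 1/r^2$ converges.

{\bf Largest bucket size.}
The second theorem says that $k$-independence permits a bucket of size
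$\Omega(n^{1/k})$ when $n$ balls are hashed into $n$ buckets. The construction
in~\cite{KS} gives each group of buckets a random polynomial, and a large bucket
appears when a well-filled group gets a constant polynomial. We look for the
constant polynomial first and only then check that its group is well filled.

\section{Relation to previous work}
Karloff and Raghavan~\cite{KR} obtained expected time $\Oh(n\log n)$ for
quicksort with $5$-independent pivots. Constant independence was also shown to
suffice for treaps by Seidel and Aragon~\cite{SA} and for randomized incremental
algorithms by Mulmuley~\cite{Mul}. Quicksort with limited independence is also
treated in the lecture notes of Kesselheim and Mehlhorn~\cite{KM}.

The closest work is~\cite{KS}, which lowered the independence to $4$ and with
which we compare our proofs. From it we take the question about $A$ and $B$, and
the reduction to that question by grouping elements according to their distance
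in sorted order. To answer the question, \cite{KS} splits time into dyadic
scales. At each scale it bounds the expected product of a count and a dependent
indicator, by truncating the count and summing the tail of the excess. It then
adds up the small and the large scales separately. A second lemma analyzes the
cleanup phase, and an appendix repeats the calculation for pivots given by random
priorities.

Our replacement uses a known device: compare a random threshold with a fixed one
and take a union bound over the two ways in which the comparison can fail.
Thorup~\cite[Section~2.1]{ThoBK} uses it to analyze bottom-$k$ samples, and our
inequality~\eqref{eq:tail} is a close relative of his bound. Our contribution is
to see that this device answers the question about $A$ and $B$, in a form that
makes the other two arguments unnecessary. The fourth moment inequality that we
use is standard, for instance in work on linear probing~\cite{PPR,ThoLP}.

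For the largest bucket, the case $k=2$ goes back to Alon et al.~\cite{ADMPT}.
Our construction is that of~\cite{KS}, apart from the choice of field, and only
the analysis differs. There, a Chernoff bound followed by Markov's inequality
shows that half of all groups are well filled. We need only Chebyshev's
inequality for a single group.

\section{Our results}
For quicksort we prove the $4$-independent bound in both settings of~\cite{KS},
including the bound for each individual element (Theorem~\ref{thm:qs}). Their
$\Oh(n\log^2 n)$ bound for $2$-independence follows by changing one inequality
(Theorem~\ref{thm:two}). Table~\ref{tab:overview} shows what has been removed
from the argument. No result of~\cite{KS} is assumed.

\begin{table}
\centering
\begin{tabular}{l|l|l}
\hline\hline
Step & In \cite{KS} & Here\\
\hline
Draws from $A$ before $B$ & truncated sums over time scales & two-event union bound\\
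Cleanup phase & separate lemma & no separate estimate\\
Random priorities & separate proof & same proof\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{Overview of the two analyses of quicksort.}
\label{tab:overview}
\end{table}

For the largest bucket we prove Theorem~1 of~\cite{KS} in the following form,
which has explicit constants and does not need their assumption $k<n^{1/k}$.

\begin{theorem}\label{thm:load}
Let $n,k$ be positive integers and let $n^{1/k}\le m\le n$. There is a
$k$-independent hash function from $n$ balls to $n$ buckets whose largest bucket
holds at least $m/8$ balls with probability at least $n/(8m^k)$.
\end{theorem}

\section{Preliminaries}
We write $[n]=\{0,\dots,n-1\}$, we write $[E]$ for the indicator of an event
$E$, and logarithms are to base $2$. Variables are \emph{$k$-wise independent} if
any $k$ or fewer of them are independent, and \emph{$k$-independent} if they are
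also uniform. A hash function is $k$-independent if its values are. We include
the usual proof of the one tail bound that Theorem~\ref{thm:qs} needs.

\begin{lemma}\label{lem:moment}
If $N$ is a sum of $4$-wise independent indicators and $\mu=\E N\ge1$, then
$\Pr(|N-\mu|\ge\mu)\le 4/\mu^2$.
\end{lemma}
\begin{proof}
Let $N=\sum_s X_s$ and $W_s=X_s-\E X_s$, so that
$\E W_s^4\le\E W_s^2\le\E X_s$. In the expansion of $\E(\sum_s W_s)^4$, every
term in which some index occurs exactly once is zero. Therefore
\[
\E(N-\mu)^4=\sum_s\E W_s^4+3\sum_{s\ne s'}\E W_s^2\,\E W_{s'}^2
\le\mu+3\mu^2\le4\mu^2 ,
\]
and Markov's inequality gives the claim. \qed
\end{proof}

\section{Quicksort}
The input consists of $n\ge2$ distinct elements. We name them
$x_0<\dots<x_{n-1}$, since a fixed renaming preserves $k$-independence in both
settings below. A \emph{block} is a maximal run of consecutive elements that have
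not yet been pivots. When an element is drawn for the first time it becomes a
pivot: it is compared with the rest of its block, which is thereby split.

\smallskip\noindent
{\bf Setting 1.} Let $Y_1,\dots,Y_n\in[n]$ be $k$-independent. At time $s$ we
draw $x_{Y_s}$. After time $n$, a cleanup phase sorts each remaining block by any
method that takes at most quadratic time, such as quicksort with arbitrary
pivots.

\smallskip\noindent
{\bf Setting 2.} Let $Z_0,\dots,Z_{n-1}\in(0,1)$ be $k$-independent. We draw
$x_j$ at time $nZ_j$, so each block is split at its element of smallest
$Z$-value. For $k\ge2$, ties have probability zero. No cleanup is needed.

\smallskip
In either setting, let $T_j$ be the first time $x_j$ is drawn, with $T_j=\infty$
if this never happens. For $S\subseteq[n]$ and $t\in\{1,\dots,n\}$, the number of
draws from $S$ up to time $t$ is
\[
N_S(t)=\sum_{s=1}^{t}[Y_s\in S]
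\qquad\text{or}\qquad
N_S(t)=\sum_{j\in S}[nZ_j\le t],
\]
respectively. In both cases it is a sum of $k$-wise independent indicators with
mean $|S|t/n$. We use nothing else about the distribution of the pivots.

\begin{lemma}\label{lem:key}
Let $k\ge4$, let $A,B\subseteq[n]$ with $|A|\le|B|$ and $B\ne\emptyset$, and let
\[
C=\bigl|\{a\in A : T_a\le T_b\text{ for all }b\in B\}\bigr| .
\]
Then $\E C\le30$.
\end{lemma}

Note that if $B$ is never drawn, then $C$ counts all of $A$, even the elements
that are never drawn. This is how the lemma pays for the cleanup phase. We first
deduce the main theorem and then prove the lemma.

\begin{theorem}\label{thm:qs}
In Setting 1 or 2 with $4$-independence, each $x_i$ is compared with at most
$60\lceil\log n\rceil$ pivots $x_j\ne x_i$ in expectation. The expected running
time, including cleanup, is $\Oh(n\log n)$.
\end{theorem}
\begin{proof}
Say that $j\ne i$ \emph{sees} $i$ if $T_j\le T_b$ for every $b$ between $i$ and
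$j$ inclusive, and let $D_i$ be the number of $j$ that see $i$. If $x_i$ is
compared with the pivot $x_j$ at time $T_j$, then the two share a block just
before that time, so $j$ sees $i$. If they share a block when the cleanup starts,
then all these $T_b$ are infinite, and again $j$ sees $i$. Thus $x_i$ is compared
with at most $D_i$ pivots, and the running time is $\Oh(n+\sum_i D_i)$, where we
let each element keep a pointer to its block.

Fix $i$. For each $m=1,2,4,\dots$ with $i+m<n$, take
\[
B=\{i,\dots,i+m-1\},\qquad A=\{i+m,\dots,i+2m-1\}\cap[n].
\]
An index $j\in A$ that sees $i$ has $T_j\le T_b$ for all $b\in B$. By
Lemma~\ref{lem:key}, the expected number of such $j$ is at most $30$. There are
at most $\lceil\log n\rceil$ sets $A$, and they cover all $j>i$. The indices
$j<i$ are symmetric, so $\E D_i\le60\lceil\log n\rceil$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:key}]
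Let $m=|B|$. The sets need not be disjoint and enlarging $A$ cannot decrease $C$,
so assume $|A|=m$. Fix $r\in\{1,\dots,m\}$ and put $t=\lceil rn/m\rceil\le n$.
Then $N_A(t)$ and $N_B(t)$ both have mean $\mu=tm/n$, and $r\le\mu<r+1$.

If $N_B(t)>0$, then every element counted by $C$ has been drawn by time $t$, so
$C\le N_A(t)$. Hence, by Lemma~\ref{lem:moment},
\begin{equation}\label{eq:tail}
\Pr(C\ge2r+2)\le\Pr\bigl(N_B(t)=0\bigr)+\Pr\bigl(N_A(t)\ge2\mu\bigr)
\le\frac{8}{r^2}.
\end{equation}
As $C\le m$, we conclude that
\begin{equation}\label{eq:sum}
\E C=\sum_{s=1}^{m}\Pr(C\ge s)\le3+2\sum_{r=1}^{m}\Pr(C\ge2r+2)
\le3+\frac{16\pi^2}{6}<30 .
\end{equation}
\qed
\end{proof}

With only $2$-independence, the convergent series becomes a harmonic sum.

\begin{theorem}\label{thm:two}
In Setting 1 or 2 with $2$-independence, each $x_i$ is compared with
$\Oh(\log^2 n)$ pivots in expectation, and the expected running time is
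$\Oh(n\log^2 n)$.
\end{theorem}
\begin{proof}
A sum $N$ of pairwise independent indicators with mean $\mu$ has variance at most
$\mu$, so Chebyshev's inequality gives $\Pr(|N-\mu|\ge\mu)\le1/\mu$. Use this in
place of Lemma~\ref{lem:moment}. The bound in~\eqref{eq:tail} becomes $2/r$,
and~\eqref{eq:sum} becomes $\E C\le3+4\sum_{r=1}^m1/r=\Oh(\log n)$. The proof of
Theorem~\ref{thm:qs} then gives $\E D_i=\Oh(\log^2 n)$. \qed
\end{proof}

\subsection{Randomized treaps}
In the treap with keys $x_j$ and priorities $Z_j$, smallest at the root, $x_j$ is
a proper ancestor of $x_i$ exactly when $j$ sees $i$ in Setting~2. So $D_i$ is
the depth of $x_i$. We recover the bounds of~\cite{KS}: any fixed node has
expected depth $\Oh(\log n)$ for $k=4$ and $\Oh(\log^2 n)$ for $k=2$.

\section{Largest bucket size}
Recall that if $P$ is a uniformly random polynomial of degree less than $k$ over
a finite field, then by interpolation its values at any $k$ or fewer distinct
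points are independent and uniform~\cite{Joffe}.

\begin{proof}[of Theorem~\ref{thm:load}]
If $m\le8$, a fully random function will do, because some bucket is non-empty.
Otherwise let $q$ be the power of two with $m/2<q\le m$, so $q\ge8$. Split the
buckets into $\ell=\lfloor n/q\rfloor\ge n/(2q)$ full groups of size $q$ and
possibly one smaller group. Identify each full group with $\F_q$. The hash
function is generated as follows, with all random choices independent.
\begin{itemize}
\item Give each full group $g$ a uniformly random polynomial $P_g$ over $\F_q$ of
degree less than $k$.
\item Throw the balls into the buckets fully at random.
\item In each full group $g$, take the $q$ balls of smallest index, or all its
balls if there are fewer. Label them with distinct elements of $\F_q$, in order
of index. Move the ball labelled $z$ to bucket $P_g(z)$ of the same group.
\end{itemize}
Condition on the group in which each ball lands, which determines the labels.
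Both before and after the move, any $k$ or fewer balls are independent and
uniform within their groups. So the move does not change their joint
distribution, and the hash function is $k$-independent.

Now reveal the polynomials, and nothing else. Each has all its non-constant
coefficients equal to zero with probability $q^{1-k}$. Hence some $P_g$ is
constant with probability at least
\[
1-e^{-\ell q^{1-k}}\ge1-e^{-n/(2m^k)}\ge\frac{n}{4m^k},
\]
where we used $1-e^{-y}\ge y/2$ for $0\le y\le1$. Fix such a $g$ and reveal the
throw. The number of balls landing in group $g$ is binomial with mean $q$. By
Chebyshev's inequality it is at least $q/2$ with probability at least
$1-4/q\ge1/2$. In that case at least $q/2>m/4$ balls are moved to the same
bucket. \qed
\end{proof}

\end{document}
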